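\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\def\Gr{\mathrm{Gr}}
\def\Dr{\mathrm{Dr}}
\def\Trop{\mathrm{Trop}}
\def\trop{\mathrm{trop}}

\begin{document}

\title[Tropical varieties of dissimilarity vectors]{Tropical varieties of dissimilarity vectors: a sharp bound and a uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
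\keywords{tropical Grassmannian, Dressian, dissimilarity vector, phylogenetic tree}
\subjclass[2020]{05C05, 14M15, 14T15}

\begin{abstract}
Pachter and Speyer asked whether the $r$-dissimilarity vectors of $n$-leaf phylogenetic trees form a tropical subvariety of the tropical Grassmannian. Caminata, Giansiracusa, Moon and Schaffler proved that they do not when $(r,n)=(4,7)$, and that a weighted variant always does. We show that for $4\le r\le n-2$ the largest dimension of a tropical variety consisting of $r$-dissimilarity vectors is exactly $n+2$. It follows that the question has a positive answer precisely when $r\le 3$ or $r\ge n-1$. We also show that the weighted variant is forced: it gives the only tropical subvariety of the tropical Grassmannian, and even of the Dressian, that is homeomorphic to the space of $n$-leaf trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

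By recording the distances between leaves, Speyer and Sturmfels \cite{SS04} identified the space $\cT_n$ of $n$-leaf phylogenetic trees with the tropical Grassmannian $\Gr^{\trop}(2,n)$. Pachter and Speyer \cite{PS04} replaced pairs of leaves by $r$-subsets. The $r$-dissimilarity vector $d_r(T)\in\RR^{\binom nr}$ lists the total lengths of the subtrees of $T$ spanned by $r$ leaves, and it determines $T$ when $n\ge 2r-1$. They asked first whether $d_r(\cT_n)$ lies in $\Gr^{\trop}(r,n)$, which it does \cite{Coo09,Iri10,Man11}. Their second question was whether $d_r(\cT_n)$ is the tropicalization of the image of a rational map $\Gr(2,n)\dashrightarrow\Gr(r,n)$, as it is for $r\le 3$.

Caminata, Giansiracusa, Moon and Schaffler \cite{CGMS21} gave a negative answer and a remedy. They state that $d_r(\cT_n)$ is not balanced for $r\ge4$, and prove this for $(r,n)=(4,7)$ by a rank computation. They then introduce the \emph{weighted} dissimilarity vector $d_r^{wt}(T)$, whose $I$-entry is the sum of the pairwise distances within $I$. They show that $d_r^{wt}(\cT_n)$ is the tropicalization of the variety $\cV_{r,n}$ of configurations of $n$ points on a rational normal curve in $\PP^{r-1}$.

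To our knowledge these are the strongest results on the second question; for combinatorial descriptions of $d_r(\cT_n)$ see \cite{BC09,BR15}. In this paper we answer the question for every $r$ and $n$, measure how badly balancing fails, and prove a converse to the theorem on weighted vectors.

\subsection{Statement of results}

By a \emph{tropical fan} we mean the support of a pure-dimensional polyhedral fan that is balanced for some positive weights. The tropicalization of an irreducible variety is an example. Throughout, $n\ge4$.

\begin{theorem}[Theorem~\ref{thm:bound}, Proposition~\ref{prop:sharp}, Corollary~\ref{cor:PS}]\label{thm:A}
For $4\le r\le n-2$, every tropical fan contained in $d_r(\cT_n)$ has dimension at most $n+2$. This bound is attained by the tropicalization of the closure of the image of a rational map $\Gr(2,n)\dashrightarrow\Gr(r,n)$.

For $2\le r\le n$, the space $d_r(\cT_n)$ is a tropical fan if and only if $r\le3$ or $r\ge n-1$.
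\end{theorem}

For comparison, $d_r(\cT_n)$ has dimension $2n-3$ when $n\ge 2r-1$, and the pendant edges account for $n$ of these dimensions. So a tropical variety can use only two of the remaining $n-3$.

The second result shows that no other modification of $d_r$, linear or not, places tree space in the tropical Grassmannian as a different tropical subvariety. Recall that the \emph{Dressian} $\Dr(r,n)\supseteq\Gr^{\trop}(r,n)$ consists of the $w\in\RR^{\binom nr}$ such that, for all distinct $i,j,k,l$ and every $(r-2)$-set $R$ avoiding them, the maximum of
\begin{equation}\label{eq:sums}
w_{Rij}+w_{Rkl},\qquad w_{Rik}+w_{Rjl},\qquad w_{Ril}+w_{Rjk}
\end{equation}
occurs at least twice.

\begin{theorem}[Theorem~\ref{thm:unique}]\label{thm:B}
Let $2\le r\le n-2$. The only tropical fan in $\Dr(r,n)$ homeomorphic to $\cT_n$ is $d_r^{wt}(\cT_n)$. The only irreducible closed subvariety of the open Grassmannian $\Gr(r,n)^\circ$ whose tropicalization is homeomorphic to $\cT_n$ is $\cV_{r,n}$.
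\end{theorem}

Both theorems rest on a rigidity statement. Call $w\in\Dr(r,n)$ \emph{coherent} if, for each $\{i,j,k,l\}$, one of the three expressions \eqref{eq:sums} is minimal for all $R$ simultaneously. This condition is due to Pachter and Speyer \cite[\S2]{PS04}, who noted that it is necessary, but far from sufficient, for being a dissimilarity vector.

\begin{theorem}[Theorems~\ref{thm:rigid} and~\ref{thm:rnc}]\label{thm:C}
Let $2\le r\le n-2$. A tropical fan of dimension at least $n+2$ consisting of coherent vectors lies in $d_r^{wt}(\cT_n)$. If it is the tropicalization of an irreducible closed subvariety $X\subseteq\Gr(r,n)^\circ$, then $X\subseteq\cV_{r,n}$.
\end{theorem}

The threshold $n+2$ is optimal for all $3\le r\le n-3$ (Example~\ref{ex:line}). None of the proofs uses machine computation.

\section{Background and preliminaries}

We follow the conventions of \cite{CGMS21}. The field $\Bbbk$ is algebraically closed, trivially valued and of any characteristic. We tropicalize with the max convention, and $\Gr(r,n)^\circ$ is the part of the affine cone over $\Gr(r,n)$ where no Pl\"ucker coordinate vanishes. We write $Rij$ for $R\cup\{i,j\}$. Unless stated otherwise, $2\le r\le n-2$.

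\subsection{Phylogenetic trees}

A \emph{split} is a partition of $[n]$ into two parts of size at least two, and we name it by either part. It is a \emph{cherry} if one part has size two. Two splits are \emph{compatible} if a part of one is disjoint from a part of the other. We identify a combinatorial tree with the set $G$ of splits given by its internal edges; the sets that occur are the pairwise compatible ones. The space $\cT_n$ is glued from the cones $\cT_n^G=\RR^n\times\RR_{\ge0}^G$ of edge lengths, pendant lengths being arbitrary real numbers. The maximal cones correspond to binary trees. They have dimension $2n-3$ and are connected through their facets. For a split $A$, let $T_A$ be the tree in which $A$ has length $1$ and all other edges have length $0$.

A \emph{quartet} is a $4$-set $Q=\{i,j,k,l\}$; it has three \emph{pairings} $ij|kl$, $ik|jl$, $il|jk$. A split \emph{displays} $ij|kl$ if it separates $\{i,j\}$ from $\{k,l\}$, and a tree displays a pairing if one of its splits does. A tree $T$ displays at most one pairing of $Q$, and exactly one if it is binary. Let $\ell_Q(T)$ be the total length of the edges of $T$ that display a pairing of $Q$.

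The map $d_2$ is a bijection from $\cT_n$ to $\Dr(2,n)=\Gr^{\trop}(2,n)$, linear on each cone \cite{SS04}. Let $\varphi_r$ be the monomial map with $\varphi_r(x)_I=\prod_{\{i,j\}\subseteq I}x_{ij}$, and put $\cV_{r,n}=\varphi_r(\Gr(2,n)^\circ)$.

\begin{theorem}[{\cite[\S4 and Proposition 5.1]{CGMS21}}]\label{thm:CGMS}
For $2\le r\le n$, the set $\cV_{r,n}$ is closed in $\Gr(r,n)^\circ$ and consists of the points represented by matrices whose columns lie on a rational normal curve. Its tropicalization is $d_r^{wt}(\cT_n)$. Moreover $d_r^{wt}=\Trop(\varphi_r)\circ d_2$, and the linear map $\Trop(\varphi_r)$ is injective for $r\le n-2$.
\end{theorem}

\subsection{Tropical fans}

A pure-dimensional fan with positive weights $m_\sigma$ on its maximal cones is \emph{balanced} if $\sum_{\sigma\supset\tau}m_\sigma u_{\sigma/\tau}=0$ for every cone $\tau$ of codimension one. Here $u_{\sigma/\tau}$ is the inward unit normal of $\sigma$ along $\tau$. For rational fans this is the usual condition, once each weight is multiplied by the covolume of the lattice in the span of $\sigma$. The tropicalization of an irreducible subvariety of a torus is a tropical fan of the same dimension, and tropicalization commutes with taking closures of images under monomial maps \cite[Theorem 3.3.5 and Corollary 3.2.13]{MS15}.

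We use balancing mostly through the following maximum principle. It is known in greater generality (see \cite[\S7]{GR25}), but we include a short proof.

\begin{lemma}\label{lem:max}
Let $Z$ be the image of a tropical fan under a linear map. If a linear function $\lambda$ has a local maximum on $Z$ at $z$, then $\lambda$ is constant on a neighborhood of $z$ in $Z$. In particular, $Z$ does not agree near $z$ with a half-space of a linear subspace having $z$ on its boundary.
\end{lemma}

\begin{proof}
Suppose first that $Z$ is a tropical fan. Take a ball $B$ of radius $\epsilon$ about $z$ that meets only cones containing $z$. For a maximal cone $\sigma\ni z$, the outward unit normal integrates to zero over the boundary of $\sigma\cap B$, so
\[
\frac1\epsilon\int_{\sigma\cap\partial B}(x-z)=\sum_{\tau\text{ facet of }\sigma}\mathrm{vol}(\tau\cap B)\,u_{\sigma/\tau}.
\]
Balancing gives $\sum_\sigma m_\sigma\int_{\sigma\cap\partial B}\lambda(x-z)=0$. The integrands are non-positive, so $\lambda$ is constant on every maximal cone containing $z$.

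If $Z=p(Y)$ with $p$ linear, apply this to $\lambda\circ p$ at each point of $Y\cap p^{-1}(z)$. It shows that $\lambda$ is constant on each $p(\sigma)$ containing $z$. The other $p(\sigma)$ are closed and miss $z$.
\end{proof}

\subsection{Four-point conditions}

For a quartet $Q$, take a plane spanned by three vectors $\be_p$ with sum zero, indexed by the pairings $p$ of $Q$. The \emph{tripod} is the union of the three rays $\RR_{\ge0}\be_p$. For any two of the $\be_p$ there is a linear function negative on both. For $R\in\binom{[n]\setminus Q}{r-2}$ define
\[
\pi_{R,Q}(w)=-\sum_{p=ij|kl}(w_{Rij}+w_{Rkl})\,\be_p .
\]
Then $w\in\Dr(r,n)$ if and only if every $\pi_{R,Q}(w)$ lies in the tripod. Likewise $w$ is coherent if and only if, for each $Q$, all the $\pi_{R,Q}(w)$ lie on a single ray of the tripod.

Let $L$ be the $n$-dimensional space of vectors $(\sum_{i\in I}a_i)_I$ with $a\in\RR^n$. Both $d_r$ and $d_r^{wt}$ map the star trees onto $L$.

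\begin{lemma}\label{lem:L}
We have $L=\bigcap_{R,Q}\ker\pi_{R,Q}$. Every linear subspace contained in $\Dr(r,n)$ lies in $L$.
\end{lemma}

\begin{proof}
Clearly each $\pi_{R,Q}$ kills $L$. Suppose that they all kill $w$. Then $w_{Si}-w_{Sj}$ is unchanged when one element of $S\subseteq[n]\setminus\{i,j\}$ is exchanged for another, so it is a constant $c_{ij}$. Taking $S$ disjoint from $\{i,j,k\}$ gives $c_{ij}+c_{jk}=c_{ik}$, so $c_{ij}=a_i-a_j$ for some $a\in\RR^n$. Thus $w_I-\sum_{i\in I}a_i$ is independent of $I$, and $w\in L$. The second claim follows because the tripod contains no line.
\end{proof}

The next computation is, for $d_r$, essentially the Lemma of \cite[\S2]{PS04}.

\begin{lemma}\label{lem:split}
If the split $A$ displays no pairing of $Q$, then $\pi_{R,Q}$ kills $d_r(T_A)$ and $d_r^{wt}(T_A)$. If $A$ displays the pairing $p$, then $\pi_{R,Q}(d_r^{wt}(T_A))=2\be_p$, and for $r\ge3$
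\[
\pi_{R,Q}(d_r(T_A))=\begin{cases}\be_p&\text{if $R$ lies in one part of the split,}\\0&\text{otherwise.}\end{cases}
\]
In particular, all dissimilarity vectors and weighted dissimilarity vectors are coherent.
\end{lemma}

\begin{proof}
Both vectors have the form $w_I=f(|I\cap A|)$. For $d_r^{wt}$ we have $f(t)=t(r-t)$. For $d_r$ we have $f(0)=f(r)=0$ and $f(t)=1$ otherwise. If $|A\cap Q|\ne2$, the three sums \eqref{eq:sums} are equal. If $A$ displays $p$, then $\pi_{R,Q}(w)=(2f(t+1)-f(t)-f(t+2))\be_p$ with $t=|R\cap A|$.
\end{proof}

\section{Tropical varieties of coherent vectors}

In this section we prove Theorem~\ref{thm:C}. The maximum principle shows that each quartet contributes only one parameter to each cone of a coherent tropical fan. If a cone is not contained in $d_r^{wt}(\cT_n)$, we show that all these parameters are proportional.

\begin{theorem}\label{thm:rigid}
Let $Y\subseteq\RR^{\binom nr}$ be a tropical fan consisting of coherent vectors. If $\dim Y\ge n+2$, then $Y\subseteq d_r^{wt}(\cT_n)$.
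\end{theorem}

\subsection{One parameter for each quartet}

Let $Y$ be a tropical fan of coherent vectors.

\begin{lemma}\label{lem:rays}
For each quartet $Q$, the image $Z$ of $Y$ under $w\mapsto(\pi_{R,Q}(w))_R$ has dimension at most one.
\end{lemma}

\begin{proof}
By coherence, $Z$ lies in the union of the three orthants $C_p=\prod_R\RR_{\ge0}\be_p$, any two of which meet only at the origin. Slice $Z\cap C_p$ by the hyperplane where the coordinates of $C_p$ sum to $1$. The slice is a finite union of polytopes; let $K$ be the union of those of positive dimension. Suppose $K\ne\emptyset$, and let $z$ be a vertex of its convex hull. There is a linear function that vanishes at $z$ and is negative on $K\setminus\{z\}$. Near $z$ the set $Z$ is the cone over $K$, and $z$ is not isolated in $K$. This contradicts Lemma~\ref{lem:max}.
\end{proof}

To attach a tree to a coherent vector $w$, we use the transform $\bar w_{ij}=\sum_{I\supseteq\{i,j\}}w_I$ of Levy, Yoshida and Pachter \cite{LYP06}. A set $I$ with $|I\cap Q|\ne2$ contributes equally to the three sums $\bar w_{ij}+\bar w_{kl}$ attached to $Q$. Hence
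\begin{equation}\label{eq:avg}
\pi_{\emptyset,Q}(\bar w)=\sum_R\pi_{R,Q}(w).
\end{equation}
By coherence $\bar w\in\Dr(2,n)$, so $\bar w=d_2(T(w))$ for a unique $T(w)\in\cT_n$.

We can write $Y$ as a finite union of polyhedral cones $P$ of dimension $\dim Y$, on each of which $T(w)$ stays in a single cone $\cT_n^G$ with $G$ binary. Fix such $P$ and $G$, and let $U$ be the linear span of $P$. The edge lengths of $T(w)$, and hence the $\ell_Q$, extend from $P$ to linear forms on $U$.

Let $p$ be the pairing of $Q$ displayed by $G$. On $P$ the sum \eqref{eq:avg} is $2\ell_Q\be_p$, so by coherence each summand lies on $\RR_{\ge0}\be_p$. The image of $P$ in $C_p$ is a convex cone of dimension at most one, by Lemma~\ref{lem:rays}. So there are constants $\gamma_{R,Q}$ with
\begin{equation}\label{eq:one}
\pi_{R,Q}=\gamma_{R,Q}\,\ell_Q\,\be_p\qquad\text{on }U.
\end{equation}

\subsection{Cube relations}

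For disjoint pairs $aa',bb',cc'$ consider the linear forms on $U$
\begin{align*}
\Delta_{aa',bb'}(R)&=w_{Rab}+w_{Ra'b'}-w_{Rab'}-w_{Ra'b},\\
\Delta_{aa',bb',cc'}(J)&=\Delta_{aa',bb'}(Jc)-\Delta_{aa',bb'}(Jc'),
\end{align*}
where $R$ and $J$ have sizes $r-2$ and $r-3$ and avoid the pairs involved. The second form is symmetric in the three pairs. Its vanishing is one of the cube relations of \cite[\S5]{CGMS21}. Call the triple $\{aa',bb',cc'\}$ \emph{active} if $\theta=\Delta_{aa',bb',cc'}(J)$ is nonzero on $U$ for some $J$.

By \eqref{eq:one}, $\Delta_{aa',bb'}(R)$ is a multiple of $\ell_{aa'bb'}$, and it is zero if $G$ displays $aa'|bb'$. So for an active triple, $G$ displays none of $aa'|bb'$, $aa'|cc'$, $bb'|cc'$, and
\begin{equation}\label{eq:line}
\RR\theta=\RR\ell_{aa'bb'}=\RR\ell_{aa'cc'}=\RR\ell_{bb'cc'}.
\end{equation}
We call this subspace of $U^*$ the \emph{line} of the triple.

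\begin{lemma}\label{lem:six}
Let $H$ be the subtree of $G$ spanned by the six leaves of an active triple, with vertices of degree two suppressed. The lengths of the three internal edges of $H$ belong to the line of the triple.
\end{lemma}

\begin{proof}
Suppose that $H$ has three cherries. No pair of the triple is a cherry, so any two cherries are joined by exactly one pair. The three forms $\ell_Q$ in \eqref{eq:line} are then the three internal lengths.

Otherwise $H$ has splits $\{x_1,x_2\}$, $\{x_1,x_2,x_3\}|\{y_1,y_2,y_3\}$ and $\{y_1,y_2\}$, of lengths $l_1,l_0,l_2$. If one pair lay on one side of the middle edge, another would lie on the other side, and $G$ would display these two pairs. So each pair has the form $x_iy_j$. Since $G$ displays every pairing $xx'|yy'$ with $x,x'$ on the first side and $y,y'$ on the second, \eqref{eq:one} gives $\Delta_{xy,x'y'}(R)=\Delta_{xy',x'y}(R)$. Thus permuting the $y_j$ among the pairs does not change $\theta$, and we may assume that the triple is $\{x_1y_1,x_2y_3,x_3y_2\}$. The three forms $\ell_Q$ in \eqref{eq:line} are now $l_1+l_0$, $l_0+l_2$ and $l_0$.
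\end{proof}

\begin{lemma}\label{lem:exchange}
If $\{aa',bb',cc'\}$ is active and $x$ is a seventh leaf, then at least one of $\{aa',bb',cx\}$ and $\{aa',bb',c'x\}$ is active, with the same line.
\end{lemma}

\begin{proof}
The triple $\{aa',bb',cc'\}$ is inactive exactly when the function $R\mapsto\Delta_{aa',bb'}(R)$ is invariant under the transposition $(c\,c')$. This transposition lies in the group generated by $(c\,x)$ and $(c'\,x)$. The line remains $\RR\ell_{aa'bb'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Keep $P,G,U$ as above. Suppose there is an active triple, with line $\RR\theta$, and let $a$ be one of its leaves. For an internal vertex $v$ of $G$, let $h_v\in U^*$ be the distance from $a$ to $v$. For any active triple that contains $a$ and has line $\RR\theta$, Lemma~\ref{lem:six} shows that $h_v$ has the same class in $U^*/\RR\theta$ at all branch points $v$ of the six-leaf subtree. An exchange as in Lemma~\ref{lem:exchange} that keeps $a$ preserves this class, because the two subtrees share five leaves and hence a branch point.

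Every internal vertex of $G$ is the branch point of the subtree spanned by $a$ and two further leaves $x,y$. If $x$ is absent from the triple, bring it in by altering a pair not containing $a$. If $y$ is then absent, bring it in by altering a pair containing neither $a$ nor $x$. It follows that all $h_v$ are congruent modulo $\RR\theta$. Hence all internal lengths, and all $\ell_Q$, are multiples of $\theta$. By \eqref{eq:one} and Lemma~\ref{lem:L}, $\ker\theta\subseteq L$. So $\dim U\le n+1$, contrary to hypothesis.

Therefore no triple is active, and $\pi_{R,Q}(w)$ is independent of $R$ for $w\in P$. By \eqref{eq:avg} and Lemma~\ref{lem:split}, every $\pi_{R,Q}$ takes the same value on $w$ as on $\binom{n-4}{r-2}^{-1}d_r^{wt}(T(w))$. These two vectors thus differ by an element of $L$, so $w\in d_r^{wt}(\cT_n)$.
\end{proof}

\begin{corollary}\label{cor:top}
The only tropical fan of dimension at least $2n-3$ consisting of coherent vectors is $d_r^{wt}(\cT_n)$.
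\end{corollary}

\begin{proof}
Let $Y$ be such a fan. Then $Y\subseteq d_r^{wt}(\cT_n)$, by Theorem~\ref{thm:rigid} if $n\ge5$ and because $r=2$ if $n=4$. If $Y$ contains a nonempty open subset of a maximal cone of $d_r^{wt}(\cT_n)$, it contains the whole cone. Otherwise $Y$ would be a half-space near some interior point of that cone, against Lemma~\ref{lem:max}. So $Y$ is a union of maximal cones.

A facet corresponds to a tree with one vertex of degree four, and it lies in three maximal cones. If $Q$ has one leaf in each branch at that vertex, then $\pi_{R,Q}$ kills the facet and maps the three cones onto the three rays of the tripod. By Lemma~\ref{lem:max}, $Y$ contains all three cones or none. Since $\cT_n$ is connected through facets, $Y=d_r^{wt}(\cT_n)$.
\end{proof}

\begin{example}\label{ex:line}
Let $3\le r\le n-3$. On a general line in $\Gr(r,n)$ the Pl\"ucker coordinates vanish at distinct points. The subvariety of $\Gr(r,n)^\circ$ swept out by its $(\Bbbk^\times)^n$-translates therefore has tropicalization $L+\bigcup_I\RR_{\le0}\be_I$, where the $\be_I$ are the coordinate vectors. This fan has dimension $n+1$. For fixed $Q$, the vector $\pi_{R,Q}(-\be_I)$ is nonzero exactly when $|I\cap Q|=2$ and $R=I\setminus Q$. So the fan consists of coherent vectors, but by Lemma~\ref{lem:split} it is not contained in $d_r^{wt}(\cT_n)$.
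\end{example}

\subsection{Points on a rational normal curve}

The inclusion of Theorem~\ref{thm:rigid} lifts to algebraic varieties. The proof ends with the classical parametrization of a rational normal curve through $r+2$ points (cf.\ \cite[Lecture 1]{Har92}).

\begin{theorem}\label{thm:rnc}
Let $X\subseteq\Gr(r,n)^\circ$ be an irreducible closed subvariety of dimension at least $n+2$. If $\Trop(X)$ consists of coherent vectors, then $X\subseteq\cV_{r,n}$.
\end{theorem}

\begin{proof}
We may assume $r\ge3$. By Theorem~\ref{thm:rigid}, each $\pi_{R,Q}$ is independent of $R$ on $\Trop(X)$. Since $\Trop(X)\not\subseteq L$, it is nonzero for some $Q$, say $Q=\{1,2,3,4\}$. In bracket notation, put
\[
u_R=\frac{[R14][R23]}{[R13][R24]},\qquad\text{so that}\qquad 1-u_R=\frac{[R12][R34]}{[R13][R24]}.
\]
A Laurent monomial is constant on $X$ if and only if its tropicalization vanishes on $\Trop(X)$. So $u_R$ is nonconstant, while for any $R,R'$ we have $u_R=\kappa u_{R'}$ and $1-u_R=\kappa'(1-u_{R'})$ with constants $\kappa,\kappa'$. This forces $\kappa=\kappa'=1$. Thus $u_R$ is independent of $R$.

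Fix $R$, and represent a point of $X$ by a configuration in $\PP^{r-1}$ in which the points labelled by $R\cup\{1,2\}$ are the coordinate points. Index the coordinates by the same labels. Let $a,b,c$ be the coordinate vectors of the points $3$, $4$ and any $x\notin R\cup Q$. For $t\in R$, the equation $u_R=u_{(R\setminus t)\cup x}$ reads
\[
\frac{a_1b_2}{a_2b_1}=\frac{(a_1c_t-a_tc_1)(b_2c_t-b_tc_2)}{(a_2c_t-a_tc_2)(b_1c_t-b_tc_1)}.
\]
With $\alpha_m=c_m/a_m$ and $\beta_m=c_m/b_m$ it becomes
\[
(\alpha_t-\alpha_1)(\beta_t-\beta_2)=(\alpha_t-\alpha_2)(\beta_t-\beta_1).
\]
This says that rows $1,2,t$ of the $r\times3$ matrix $(1/a_m,\,1/b_m,\,1/c_m)_m$ are dependent. All $2\times2$ minors of its first two columns are nonzero, since no Pl\"ucker coordinate vanishes. Hence the third column is a combination of the first two, and $c$ lies on the rational normal curve
\[
(\lambda:\mu)\longmapsto\bigl((\lambda/a_m+\mu/b_m)^{-1}\bigr)_m .
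\]
This curve does not depend on $x$, and it passes through $a$, $b$ and the coordinate points. Now apply Theorem~\ref{thm:CGMS}.
\end{proof}

\section{Pachter--Speyer's second question for all $r$ and $n$}

By Theorem~\ref{thm:rigid}, a large tropical fan of dissimilarity vectors also consists of weighted dissimilarity vectors. We first find the vectors that are of both kinds. Let $\cC_n\subseteq\cT_n$ be the set of trees all of whose splits are cherries.

\begin{lemma}\label{lem:cherry}
For $4\le r\le n-2$ we have $d_r(\cT_n)\cap d_r^{wt}(\cT_n)=d_r(\cC_n)=d_r^{wt}(\cC_n)$.
\end{lemma}

\begin{proof}
For a cherry $A$, Lemmas~\ref{lem:L} and~\ref{lem:split} give $d_r^{wt}(T_A)\equiv2d_r(T_A)$ modulo $L$. Hence $d_r(\cC_n)=d_r^{wt}(\cC_n)$.

Now suppose $d_r(T)\in d_r^{wt}(\cT_n)$, and let $A$ be a split of positive length in $T$ that is not a cherry. Choose a quartet $Q$ such that $A$ is the only split of $T$ displaying a pairing of $Q$. By Lemma~\ref{lem:split}, $\pi_{R,Q}(d_r(T))$ is independent of $R$, and hence so is $\pi_{R,Q}(d_r(T_A))$. Both parts of the split have a leaf outside $Q$, and $2\le r-2\le n-4$, so some $R$ meets both parts. The common value is therefore zero, and no $R$ lies in one part. Thus both parts have fewer than $r$ leaves, and $d_r(T_A)$ is the all-ones vector, which lies in $L$. Contracting all such $A$ and adjusting the pendant lengths shows that $d_r(T)\in d_r(\cC_n)$.
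\end{proof}

\begin{theorem}\label{thm:bound}
For $4\le r\le n-2$, every tropical fan $Y\subseteq d_r(\cT_n)$ has dimension at most $n+2$. If equality holds, then $Y\subseteq d_r(\cC_n)$.
\end{theorem}

\begin{proof}
If $\dim Y\ge n+2$, then $Y\subseteq d_r(\cC_n)=d_r^{wt}(\cC_n)$ by Theorem~\ref{thm:rigid} and Lemmas~\ref{lem:split} and~\ref{lem:cherry}. A linear left inverse of $\Trop(\varphi_r)$ maps $Y$ injectively onto a subset $Y'$ of $d_2(\cC_n)$.

Suppose $\dim Y\ge n+3$. Then $Y'$ contains a polyhedral cone of dimension at least $n+3$ lying in $d_2(\cT_n^G)$, for some set $G$ of cherries. The lengths of some three of these cherries are linearly independent on this cone. Project to the coordinates indexed by pairs of their six leaves, divide by the star trees, and let $Z$ be the image of $Y'$.

The set $Z$ lies in a union of fifteen cones $\RR_{\ge0}^3$, one for each partition of the six leaves into three cherries, and it meets one of them, $C$, in dimension three. Two cherries determine the third, so the other fourteen cones meet $C$ only along its coordinate rays. The interior of $Z\cap C$ in the span of $C$ has two-dimensional boundary. A general point of this boundary is off the coordinate rays, and near it $Z$ is a half-space. This contradicts Lemma~\ref{lem:max}.
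\end{proof}

To attain the bound, we project $n$ fixed points of the plane from a moving center.

\begin{proposition}\label{prop:sharp}
For $4\le r\le n-2$ there is an irreducible closed subvariety $X\subseteq\Gr(r,n)^\circ$ of dimension $n+2$ with $\Trop(X)\subseteq d_r(\cT_n)$. Its projectivization is dominated by a rational map from $\Gr(2,n)$.
\end{proposition}

\begin{proof}
Choose general $p_1,\dots,p_n\in\Bbbk^3$. In $\PP^2$, no three of them are collinear, and no three lines joining disjoint pairs are concurrent. Let $W$ be the intersection of the linear space $\{(\det(z,p_i,p_j))_{i<j}:z\in\Bbbk^3\}$ with the torus. These determinants are the $2\times2$ minors of the images of the $p_i$ in $\Bbbk^3/\Bbbk z$, so $W\subseteq\Gr(2,n)^\circ$. Let $X$ be the closure of the image of
\[
(\Bbbk^\times)^n\times W\longrightarrow\Gr(r,n)^\circ,\qquad(t,x)\longmapsto\varphi_r\bigl((t_it_jx_{ij})_{i<j}\bigr).
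\]

The fan $\Trop(W)$ is the Bergman fan of the arrangement of lines $\overline{p_ip_j}$ \cite[\S\S4.1--4.2]{MS15}. Modulo the all-ones vector, its cones are spanned by the negated indicator vectors of chains of flats. The flats of rank one are the sets $\{ij\}$. Those of rank two are the sets $\{ij,kl\}$ of two disjoint pairs and the sets $\{ij:j\ne i\}$; the indicator vector of the latter is $d_2$ of a star tree. Modulo star trees, $\Trop(W)$ is therefore the union of the cones spanned by $-\be_{ij}$ and $-\be_{kl}$ for disjoint pairs, and $-2\be_{ij}\equiv d_2(T_{\{i,j\}})$.

Hence $\Trop(X)$ is the image under $d_r^{wt}$ of the trees in $\cC_n$ with at most two splits. It has dimension $n+2$, and it lies in $d_r(\cT_n)$ by Lemma~\ref{lem:cherry}. Finally, the map above is bihomogeneous in $(t,z)$, so $\PP^{n-1}\times\PP^2$ dominates the projectivization of $X$. So does $\Gr(2,n)$, which is rational of dimension $2n-4\ge n+1$.
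\end{proof}

\begin{corollary}\label{cor:PS}
Let $2\le r\le n$. If $r\le3$ or $r\ge n-1$, then $d_r(\cT_n)=\Trop(\cV_{r,n})$. Otherwise $d_r(\cT_n)$ is not a finite union of tropical fans, and so is not the tropicalization of any variety.
\end{corollary}

\begin{proof}
We have $d_2^{wt}=d_2$ and $d_3^{wt}=2d_3$. For $r\ge n-1$, both $d_r$ and $d_r^{wt}$ map the star trees onto $\RR^{\binom nr}$. So the first claim follows from Theorem~\ref{thm:CGMS}. For $4\le r\le n-2$, the set $d_r(\cT_n)$ contains $d_r^{wt}(\cC_n)$, which has dimension $n+\lfloor n/2\rfloor\ge n+3$. Now apply Theorem~\ref{thm:bound}.
\end{proof}

\section{Uniqueness of the weighted embedding}

We now drop the assumption of coherence and recover it from topology.

\begin{theorem}\label{thm:unique}
If a tropical fan $Y\subseteq\Dr(r,n)$ is homeomorphic to $\cT_n$, then $Y=d_r^{wt}(\cT_n)$. If moreover $Y=\Trop(X)$ for an irreducible closed subvariety $X\subseteq\Gr(r,n)^\circ$, then $X=\cV_{r,n}$.
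\end{theorem}

Fix a homeomorphism $F:\cT_n\to Y$; in particular $\dim Y=2n-3$. The leaves of the trees have no prior relation to the indices of $\RR^{\binom nr}$, so in this section we label them by a separate $n$-set $N$. We call a pair $o=(R,Q)$ an \emph{octahedron}, after the corresponding face of the hypersimplex, and write $\pi_o=\pi_{R,Q}$. We will show that each $\pi_o$ detects one quartet of leaves, and that this quartet does not depend on $R$.

\subsection{The strata are flat}

Let $Y_G$ be the image under $F$ of the relative interior of $\cT_n^G$, and let $\Lambda_G$ be its linear span. The closure of $Y_G$ is $F(\cT_n^G)$.

\begin{lemma}\label{lem:flat}
For every tree $G$, the set $Y_G$ is open in $\Lambda_G$, and $\dim\Lambda_G=n+|G|$. Moreover:
\begin{enumerate}
\item $Y_\emptyset=L$;
\item each $\pi_o$ maps $F(\cT_n^G)$ into a single ray of the tripod;
\item if $\pi_oF(T_A)=0$ for all $A\in G$, then $\pi_o$ vanishes on $\Lambda_G$.
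\end{enumerate}
\end{lemma}

\begin{proof}
By invariance of domain, the first sentence follows once we know that $\dim\Lambda_G\le n+|G|$. Invariance of domain also shows that the product of $\RR^{m-1}$ with a tripod does not embed in an $m$-manifold.

Let $G$ be binary. Then $Y_G$ is open in $Y$ and is a connected manifold. A codimension-one cone of $Y$ whose relative interior meets $Y_G$ therefore lies in at most two maximal cones. By balancing there are exactly two, and they have the same span. A connected manifold is not separated by a closed subset of codimension at least two \cite[Chapter IV]{HW41}. So $Y_G$ lies in the span of one maximal cone, as required.

If $G$ is not binary, let $H_1,H_2,H_3$ be distinct trees obtained by adding one split to $G$. By descending induction, each $\Lambda_{H_i}$ has dimension $n+|G|+1$. The union of $Y_G$ and the three $Y_{H_i}$ is homeomorphic to the product of $\RR^{n+|G|}$ with a tripod, so the $\Lambda_{H_i}$ are not all equal. They all contain $\Lambda_G$, so $\dim\Lambda_G\le n+|G|$.

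The set $Y_\emptyset$ is open and closed in $\Lambda_\emptyset$, so it is a linear space of dimension $n$. Lemma~\ref{lem:L} gives (1). The set $\pi_o(Y_G)$ is open in $\pi_o(\Lambda_G)$ and lies in the tripod. So $\pi_o(\Lambda_G)$ is zero or a line, which gives (2).

For (3) we use induction on $|G|$, the case $G=\emptyset$ being (1). Suppose $\pi_o(\Lambda_G)$ is a line. Then $Y_G$ lies in one of the open half-spaces of $\Lambda_G$ bounded by $\ker\pi_o$. If $G=\{A\}$, this contradicts $\pi_oF(T_A)=0$. If $|G|\ge2$, then by induction $\pi_o$ vanishes on the boundary of $Y_G$. So $Y_G$ is open and closed in the half-space, and equals it. But then $Y$ contains a linear space of dimension $n+|G|-1>n$, against Lemma~\ref{lem:L}.
\end{proof}

\subsection{Maps to the tripod}

The next result is a tropical counterpart of the classical fact that nonconstant holomorphic maps $M_{0,n}\to M_{0,4}$ are cross-ratios; see \cite{CS23}, and \cite{BM13} for $\overline M_{0,n}$.

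\begin{proposition}\label{prop:quartet}
Suppose $\pi_o$ is not identically zero on $Y$. Then there are a quartet $q(o)\subseteq N$ and a bijection from its pairings to the rays of the tripod with the following property. For each split $A$, the vector $\pi_oF(T_A)$ is nonzero if and only if $A$ displays a pairing of $q(o)$, and it then lies on the corresponding ray.
\end{proposition}

\begin{proof}
If $\pi_oF(T_A)\ne0$, color $A$ by the ray containing this vector. By Lemma~\ref{lem:flat}(3) some split is colored. The coloring has two properties.
\begin{enumerate}
\item[(i)] Compatible colored splits have the same color.
\item[(ii)] If a tree $G$ has no colored split, then among the splits compatible with $G$ either all three colors occur or none does.
\end{enumerate}
Property (i) is Lemma~\ref{lem:flat}(2). For (ii), take $y\in Y_G$, so that $\pi_o(y)=0$. The union of the $Y_H$ with $H\supseteq G$ is a neighborhood of $y$ in $Y$. If a color is missing, Lemma~\ref{lem:flat} shows that $\pi_o$ maps this neighborhood into the other two rays. By Lemma~\ref{lem:max}, $\pi_o$ then vanishes near $y$, and hence on every $\Lambda_H$ with $H\supseteq G$.

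Call a partition of $N$ into four nonempty blocks \emph{rainbow} if the three splits obtained by pairing the blocks have three different colors. By (i), no split contained in a block of a rainbow partition is colored.

\emph{Step 1: a rainbow partition exists.} Let $G$ be maximal among the trees that have no colored split but are compatible with one. Every other split compatible with $G$ resolves a vertex of $G$, and splits resolving different vertices are compatible. By (i) and (ii), the colored ones all resolve the same vertex $v$. If a split resolving $v$ is compatible with one of these, it is colored by maximality of $G$, and it has the same color. The compatibility graph of the splits of a set with at least five elements is connected. As three colors occur, $v$ has degree four, and its branches form a rainbow partition.

\emph{Step 2: if a block of a rainbow partition is cut into two nonempty pieces, one of the pieces can be moved to any other block, and the result is rainbow.} Let the blocks be $P_1=P'\sqcup P''$, $P_2,P_3,P_4$, and let $\{j,k,l\}=\{2,3,4\}$. By (i), the splits $P'\cup P_j$ and $P''\cup P_j$ can only have the color of $P_1\cup P_j$. Hence the compatible splits $P'\cup P_k$ and $P''\cup P_j$ are never both colored. After renaming the pieces, we may assume that $P''\cup P_j$ is uncolored for some $j$.

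Take a tree with one vertex of degree four, with branches $P'$, $P''\cup P_j$, $P_k$, $P_l$, which is binary elsewhere and in which the second branch forks into $P''$ and $P_j$. It has no colored split, and it is compatible with the colored split $P_1\cup P_j$. By (ii), $(P',P''\cup P_j,P_k,P_l)$ is rainbow. In particular $P'\cup P_k$ and $P'\cup P_l$ are colored. So $P''\cup P_l$ and $P''\cup P_k$ are uncolored, and the same argument applies with $k$ or $l$ in place of $j$.

\emph{Step 3: the quartet.} Repeated moves into the fourth block give a rainbow partition $(\{a\},\{b\},\{c\},P)$. Repeated moves from the fourth block into the third then give one of the form $(\{a\},\{b\},\tilde P,\{d\})$, with $d\ne c$. So the cherries $ab,ac,bc$ have three different colors, and so do $ab,ad,bd$. By (i), $ad$ has the color of $bc$, and $bd$ has the color of $ac$. A colored split is incompatible with each cherry of another color, so it separates the two leaves of that cherry. It follows that a split with the color of $ab$, $ac$ or $ad$ displays $ab|cd$, $ac|bd$ or $ad|bc$, respectively. Put $q(o)=\{a,b,c,d\}$.

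It remains to see that every split displaying a pairing of $q(o)$ is colored. By what we have just shown, each block of a rainbow partition contains exactly one leaf of $q(o)$. So when Step 2 is applied to a leaf $x\notin q(o)$ and the rest of its block, the movable piece is $\{x\}$. Moving such leaves one at a time shows that every partition with one leaf of $q(o)$ in each block is rainbow, and the claim follows.
\end{proof}

If $\pi_o$ vanishes on $Y$, put $q(o)=\emptyset$. Otherwise, for $o=(R,Q)$, the proposition gives a bijection between the pairings of $Q$ and those of $q(o)$. We call it the \emph{matching} of $o$.

\subsection{Minors}

We compare the quartets of neighboring octahedra by a counting argument.

\begin{definition}
A \emph{minor} is a pair $M=(K,E)$ of disjoint subsets of $[n]$ whose \emph{rank} $r-|K|$ and \emph{corank} $|E|-(r-|K|)$ are both at least two. Its octahedra are the $(R,Q)$ with $K\subseteq R$ and $R\cup Q\subseteq K\cup E$. Let $S(M)\subseteq N$ be the union of their sets $q(o)$. For $e\in E$, put $M\setminus e=(K,E\setminus e)$ if the corank is at least three, and $M/e=(Ke,E\setminus e)$ if the rank is at least three.
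\end{definition}

Suppose $|E|=5$. Then $M$ has five octahedra $o_x$, one with $Q=E\setminus x$ for each $x\in E$. For $w\in\Dr(r,n)$, put $u_{ij}=w_{Kij}$ if $M$ has rank two, and $u_{ij}=w_{K\cup(E\setminus\{i,j\})}$ if it has rank three. Then $\pi_{o_x}(w)=\pi_{\emptyset,E\setminus x}(u)$, so $u$ is the distance vector of a tree on $E$. Every split of $E$ is a cherry, and a cherry displays a pairing of $E\setminus x$ unless it contains $x$. So for distinct $x,y,z\in E$:
\begin{equation}\label{eq:five}
\pi_{o_x}(w)=\pi_{o_y}(w)=0\quad\Longrightarrow\quad\pi_{o_z}(w)\in\RR_{\ge0}\be_p,\text{ where $p$ pairs $x$ with $y$}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $M=(K,E)$ be a minor and let $e,f\in E$ be distinct. If the corank is at least three, then $S(M)=S(M\setminus e)\cup S(M\setminus f)$. If the rank is at least three, then $S(M)=S(M/e)\cup S(M/f)$.
\end{lemma}

\begin{proof}
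For $|E|=5$ the claim is that $S(M)=q(o_e)\cup q(o_f)$. Suppose that $a\in q(o_z)$ lies in neither set. As $b$ runs over $q(o_z)\setminus a$, the three vectors $F(T_{\{a,b\}})$ are killed by $\pi_{o_e}$ and $\pi_{o_f}$, while $\pi_{o_z}$ sends them to nonzero points of three different rays. This contradicts \eqref{eq:five}.

In general, let $a\notin S(M\setminus e)\cup S(M\setminus f)$, and call $o$ \emph{free} if $a\notin q(o)$. By the first case, if two octahedra of a five-element minor are free, then all five are. Let $(R,Q)$ be an octahedron of $M$, and put $D=E\setminus(R\cup Q)\ne\emptyset$. We show that it is free by induction on $|R\cap\{e,f\}|$. This is clear if $D$ contains $e$ or $f$. If $e,f\in Q$, choose $x\in D$; the octahedra $o_e,o_f$ of the minor $(R,Qx)$ are free, and hence so is $(R,Q)$. Otherwise we may assume $e\in R$. The octahedra $o_x$ of the minor $(R\setminus e,Qe)$ with $x\in Q\setminus f$ are free by induction, and hence so is $(R,Q)$.

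The second statement has the same proof, with the roles of $R\setminus K$ and $D$ exchanged.
\end{proof}

\begin{lemma}\label{lem:full}
Every minor $M=(K,E)$ has $|S(M)|=|E|$. If the corank is at least three, then sending $e$ to the unique leaf of $S(M)\setminus S(M\setminus e)$ is a bijection $E\to S(M)$. The same holds with $M/e$ if the rank is at least three.
\end{lemma}

\begin{proof}
Put $m=|E|$ and $s=|S(M)|$. We first prove $s\le m$ by induction, the case $m=4$ being clear. Let $m\ge5$, and suppose that the corank is at least three; the argument for contractions is identical. By Lemma~\ref{lem:cover} the $m$ sets $S(M)\setminus S(M\setminus e)$ are disjoint, and by induction each has at least $s-m+1$ elements. Hence $m(s-m+1)\le s$, that is, $s\le m$. If $s=m$, these sets are singletons that partition $S(M)$, and $|S(M\setminus e)|=m-1$ for all $e$.

Equality thus passes to deletions and contractions, and it suffices to prove it for $M=(\emptyset,[n])$. For distinct $a,b\in N$, the vector $F(T_{\{a,b\}})$ is not in $L=Y_\emptyset$, since $F$ is injective. So some $\pi_o$ does not kill it, and then $a\in q(o)$. Hence $S(M)=N$.
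\end{proof}

For a five-element minor $M$ we obtain a bijection $\beta_M:E\to S(M)$ with $q(o_x)=\beta_M(E\setminus x)$. It induces the matching of each $o_z$. Indeed, for $x,y\ne z$ and $A=\{\beta_M(x),\beta_M(y)\}$, the vector $F(T_A)$ is killed by $\pi_{o_x}$ and $\pi_{o_y}$ but not by $\pi_{o_z}$, so \eqref{eq:five} identifies its ray.

\begin{lemma}\label{lem:indep}
For each quartet $Q\subseteq[n]$, the set $q(R,Q)$ and the matching of $(R,Q)$ do not depend on $R$.
\end{lemma}

\begin{proof}
It suffices to compare two sets $R$ that differ by one exchange. So let $M=(K,E)$ have rank and corank three. For distinct $i,j\in E$, let $o_{ij}=(Ki,E\setminus\{i,j\})$, the octahedron common to $M/i$ and $M\setminus j$. We must compare $o_{ij}$ with $o_{ji}$.

By Lemma~\ref{lem:full} we may rename the leaves so that $S(M)=E$ and $S(M\setminus j)=E\setminus j$ for all $j$. Then $S(M/i)=E\setminus\rho(i)$ for a permutation $\rho$ of $E$. Let $\tau_i$ be the transposition of $i$ and $\rho(i)$, or the identity if $\rho(i)=i$. The quartet $q(o_{ij})$ contains neither $j$ nor $\rho(i)$. So whenever $j\ne\rho(i)$ we have $\beta_{M/i}(j)=j$ and $\beta_{M\setminus j}(i)=\rho(i)$. This determines both bijections: $\beta_{M/i}$ is the restriction of $\tau_i$, and $\beta_{M\setminus j}$ is the restriction of $\tau_j\rho$. Both induce the matching of $o_{ij}$. Hence
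\[
\eta_{ij}=\tau_i\tau_j\rho
\]
preserves $E\setminus\{i,j\}$ and each of its pairings, so it acts there as the identity or as a double transposition.

Suppose $\rho(i)=j\ne i$. Then $\eta_{ij}(j)=i$, so $\eta_{ij}(i)=j$. Since $\eta_{ij}(i)=\tau_i(\rho(j))$, we get $\rho(j)=i$, and thus $\eta_{ij}=\rho$. So, for a suitable numbering of $E$, the permutation $\rho$ is $(12)$ or $(12)(34)(56)$. In the first case $\eta_{34}=(12)$, and in the second $\eta_{13}=(56)$. Both are impossible.

Therefore $\rho$ is the identity. Both $o_{ij}$ and $o_{ji}$ then have quartet $E\setminus\{i,j\}$ and the identity matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $w\in Y$, say $w\in F(\cT_n^G)$ with $G$ binary, and fix a quartet $Q$. By Lemmas~\ref{lem:full} and~\ref{lem:indep}, $q=q(R,Q)$ is a quartet independent of $R$. Some split $A\in G$ displays a pairing of $q$. The vectors $\pi_{R,Q}F(T_A)$ are nonzero, and by Lemma~\ref{lem:indep} they lie on the same ray for all $R$. By Lemma~\ref{lem:flat}(2), every $\pi_{R,Q}(w)$ lies on that ray. So $w$ is coherent, and Corollary~\ref{cor:top} gives $Y=d_r^{wt}(\cT_n)$.

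If $Y=\Trop(X)$, then $X\subseteq\cV_{r,n}$, by Theorem~\ref{thm:rnc} if $n\ge5$ and trivially if $n=4$. Both varieties are closed and irreducible of dimension $2n-3$, so they are equal.
\end{proof}

\begin{thebibliography}{CGMS21}

\bibitem[BC09]{BC09} C.~Bocci and F.~Cools, \emph{A tropical interpretation of $m$-dissimilarity maps}, Appl. Math. Comput. \textbf{212} (2009), 349--356.

\bibitem[BM13]{BM13} A.~Bruno and M.~Mella, \emph{The automorphism group of $\overline M_{0,n}$}, J. Eur. Math. Soc. \textbf{15} (2013), 949--968.

\bibitem[BR15]{BR15} A.~Baldisserri and E.~Rubei, \emph{A characterization of dissimilarity families of trees}, arXiv:1512.08496.

\bibitem[CGMS21]{CGMS21} A.~Caminata, N.~Giansiracusa, H.-B.~Moon and L.~Schaffler, \emph{Point configurations, phylogenetic trees, and dissimilarity vectors}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021). Numbering follows arXiv:2005.02629.

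\bibitem[Coo09]{Coo09} F.~Cools, \emph{On the relation between weighted trees and tropical Grassmannians}, J. Symbolic Comput. \textbf{44} (2009), 1079--1086.

\bibitem[CS23]{CS23} L.~Chen and N.~Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, arXiv:2301.08333.

\bibitem[GR25]{GR25} W.~Gubler and J.~Rabinoff, \emph{On semipositive piecewise linear functions in non-archimedean analytic geometry}, arXiv:2503.05513.

\bibitem[Har92]{Har92} J.~Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[HW41]{HW41} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[Iri10]{Iri10} B.~Iriarte Giraldo, \emph{Dissimilarity vectors of trees are contained in the tropical Grassmannian}, Electron. J. Combin. \textbf{17} (2010), Note 6.

\bibitem[LYP06]{LYP06} D.~Levy, R.~Yoshida and L.~Pachter, \emph{Beyond pairwise distances: neighbor-joining with phylogenetic diversity estimates}, Mol. Biol. Evol. \textbf{23} (2006), 491--498.

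\bibitem[Man11]{Man11} C.~Manon, \emph{Dissimilarity maps on trees and the representation theory of $SL_m(\mathbb C)$}, J. Algebraic Combin. \textbf{33} (2011), 199--213.

\bibitem[MS15]{MS15} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\bibitem[PS04]{PS04} L.~Pachter and D.~Speyer, \emph{Reconstructing trees from subtree weights}, Appl. Math. Lett. \textbf{17} (2004), 615--621.

\bibitem[SS04]{SS04} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004), 389--411.

\end{thebibliography}

\end{document}
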